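# Read's theorem by inverting a divergent series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Read's theorem says that an operator algebra with a contractive approximate identity has one satisfying $\|1-2u_t\|\le 1$. We prove it in half a page, using only the Neumann series and one operator inequality. The required elements are the norm limits
$$u=\lim_{n\to\infty}\Big(1+\sum_{k<n}2^k(1-e_k)\Big)^{-1},$$
where the $e_k$ are taken from the given approximate identity. The same formula proves the one-sided version and Hay's theorem on open projections. We deduce the noncommutative Glicksberg theorem and the structure theorem for one-sided ideals of Blecher and Read.

## 1. Introduction

An *operator algebra* is a norm closed subalgebra $A$ of $B(H)$. We write $1$ for the identity operator, which need not lie in $A$. A *left cai* for $A$ is a net of contractions $e_t\in A$ with $e_ta\to a$ for all $a\in A$. It is a *cai* if also $ae_t\to a$ for all $a\in A$.

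The paper of Blecher and Read [BR] is built on the following result, whose two-sided case is its Theorem 1.1.

**Theorem 1 (Read).** *If an operator algebra has a cai (resp. a left cai), then it has a cai (resp. a left cai) $(u_t)$ with $\|1-2u_t\|\le 1$ for all $t$.*

The inequality $\|1-2u\|\le1$ implies both $\|u\|\le 1$ and $\|1-u\|\le 1$.

### Previous proofs

The two-sided statement answered a question of Blecher, Hay and Neal [BHN]. It was first proved by Read [R], by a long and difficult argument. I know of two later proofs.

* Blecher [B, §2] gave the simplest one I know. He passes to the bidual of a C\*-algebra generated by $A$ and $1$. He shows that $Af$ is an $M$-ideal in $(A+\mathbb C1)f$ for positive invertible $f$, and applies the Alfsen–Effros theorem that $M$-ideals are proximinal. A weak\* limit and Mazur's theorem then give a bounded approximate identity with $\|1-u_t\|\le1$. Fractional powers [BR, Proposition 2.3] and von Neumann's inequality improve this to $\|1-2u_t\|\le 1$.
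* Blecher and Ozawa [BO, §5] proved the theorem for Banach algebras with a cai that are $M$-ideals in their unitization. This class includes the operator algebras with a cai.

The one-sided statement is contained in [BR, Corollary 1.4]. It is derived there from the two-sided one and the theory of hereditary subalgebras in [BHN]. That theory rests on a second difficult theorem, due to Hay [H], which was given a shorter proof in [B, §3] using Hay's interpolation lemmas.

### What is new

The theorems in this note are known. The contribution is the proof of Theorems 1 and 2.

* Section 2 proves Theorem 1 from the definitions. It uses no biduals, weak topologies, Hahn–Banach theorem, $M$-ideals, fractional powers or von Neumann inequality. It reaches $\|1-2u\|\le1$ directly and treats the one-sided and two-sided cases together.
* Section 3 proves Hay's theorem, with Read's estimate included, by the same construction. No interpolation lemma is needed.

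For completeness, Section 4 deduces the principal consequences obtained in [BR], namely its Theorems 1.2 and 2.15. No result of the papers mentioned above is used in any proof.

### Sources of the ideas

Choosing each $e_n$ to act almost as an identity on a previously computed inverse is the device in Cohen's proof of his factorization theorem [C]. Variants of it appear in Sinclair [S] and in [BO, §4]. Inverting a function of positive real part that tends to infinity on a given set is Fatou's way of making peak functions (see [Ho, Chapter 6]). Identity (3) below is the classical Cayley transform computation; the Cayley transform is used in this subject in [BR2, §2].

## 2. Proof of Theorem 1

Fix a finite set $F\subset A$ and $\varepsilon>0$. We find $u\in A$ with $\|1-2u\|\le 1$ and $\|b-ub\|\le2\varepsilon$ for all $b\in F$. In the two-sided case we also obtain $\|b-bu\|\le 2\varepsilon$. These elements, indexed by the pairs $(F,\varepsilon)$, form the required net.

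**Construction.** We choose contractions $e_0,e_1,\ldots\in A$ recursively. Let $n\ge0$ and suppose that $e_k$ has been chosen for $k<n$. Put
$$g_k=1-e_k,\qquad s_n=\sum_{k<n}2^kg_k,\qquad y_n=\sum_{k<n}2^{k-n}e_k .$$
Then $1+s_n=2^n(1-y_n)$ and $\|y_n\|<1$. By the Neumann series, $1+s_n$ is invertible and
$$r_n:=(1+s_n)^{-1}=2^{-n}(1+a_n),\qquad\text{where } a_n=\sum_{j\ge1}y_n^{\,j}\in A. \tag{1}$$
Choose $e_n$ from the given approximate identity so that
$$\|g_nb\|\le 4^{-n}\varepsilon\qquad\text{for all } b\in F\cup\{a_n\}. \tag{2}$$
In the two-sided case, require also that $\|bg_n\|\le4^{-n}\varepsilon$ for $b\in F$.

**The inequality.** Whenever $r=(1+s)^{-1}$ we have $rs=sr=1-r$, and hence
$$1-(1-2r)(1-2r)^*=2(r+r^*-2rr^*)=2r(s+s^*)r^*. \tag{3}$$
Also $g_k+g_k^*-g_kg_k^*=1-e_ke_k^*\ge0$. Therefore
$$(1-2r_n)(1-2r_n)^*+\sum_{k<n}2^{k+1}(r_ng_k)(r_ng_k)^*\le 1 .$$
Every term on the left is positive, so each has norm at most $1$. Thus, for all $n$,
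$$\|1-2r_n\|\le1,\qquad \|r_n\|\le 1,\qquad \|r_{n+1}g_n\|\le 2^{-n/2}. \tag{4}$$

**Convergence.** By (1),
$$r_n-r_{n+1}=r_{n+1}(s_{n+1}-s_n)r_n=r_{n+1}g_n(1+a_n). \tag{5}$$
By (2) and (4), this has norm at most $2^{-n/2}+4^{-n}\varepsilon$, which is summable. So $r_n$ converges in norm to an operator $u$ with $\|1-2u\|\le1$. Since $r_n-2^{-n}1\in A$, we have $u\in A$. Finally, for $b\in F$,
$$\|b-r_nb\|=\|r_ns_nb\|\le\sum_{k<n}2^k\|g_kb\|\le2\varepsilon , \tag{6}$$
so $\|b-ub\|\le 2\varepsilon$. In the two-sided case, $\|b-br_n\|=\|bs_nr_n\|\le2\varepsilon$ in the same way. ∎

## 3. Hay's theorem by the same construction

From now on $A$ is a closed subalgebra of a unital C\*-algebra $B$, and $1=1_B$. We identify $A^{**}$ with the weak\* closure of $A$ in the von Neumann algebra $B^{**}$.

A projection $p\in B^{**}$ is *open*, in Akemann's sense, if it is the weak\* limit of an increasing net of positive elements of $B$. Its complement $1-p$ is then called *closed*. An open projection $p$ lies in the weak\* closure of the closed right ideal
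$$I=\{b\in B: pb=b\},$$
because $0\le b\le p$ implies $pb=b$. This is the only property of $p$ used in the next proof. It is also immediate from the definition of openness in [BR], so the results below apply with either definition.

The difficult direction of Hay's theorem [H] says that if an open projection $p$ lies in $A^{**}$, then $A\cap I$ has a left cai converging weak\* to $p$. The following statement contains this.

**Theorem 2.** *Let $p\in A^{**}$ be a projection that is open in $B^{**}$. Then there is a net $(u_t)$ in $A$ such that*

* *$\|1-2u_t\|\le1$ and $u_t=pu_tp$ for all $t$;*
* *$u_tb\to b$ in norm for every $b\in I$;*
* *$u_t\to p$ in the weak\* topology.*

*Proof.* By Goldstine's theorem, $p$ is a weak\* limit of contractions in $A$. It is also a weak\* limit of elements of $I$. So for finite $G\subset I$, the convex set
$$\big\{\big(e-h,\ ((1-e)b)_{b\in G}\big): e\in A,\ \|e\|\le 1,\ h\in I\big\}\subset B\oplus B^G$$
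has $0$ in its weak closure. By Mazur's theorem, $0$ is in its norm closure. That is, for every $\delta>0$ there are a contraction $e\in A$ and an element $h\in I$ with
$$\|e-h\|\le\delta,\qquad \|(1-e)b\|\le\delta\quad(b\in G). \tag{7}$$

Fix a finite set $F\subset I$ and $0<\varepsilon\le\frac12$. Run the construction of Section 2, replacing (2) by the following rule. At stage $n$ put
$$b_n=\sum_{k<n}2^kh_kr_n\in I,$$
and choose $e_n,h_n$ by (7), with $G=F\cup\{b_n\}$ and $\delta=4^{-n}\varepsilon$.

Formulas (1), (4) and (5) hold for any sequence of contractions in $A$. By (1),
$$a_n=y_n(1+a_n)=\sum_{k<n}2^ke_kr_n,$$
so $\|a_n-b_n\|\le2\varepsilon\le1$. Hence (4) and (5) give
$$\|r_n-r_{n+1}\|\le\|r_{n+1}g_n\|\,\|1+a_n-b_n\|+\|g_nb_n\|\le 2\cdot2^{-n/2}+4^{-n}\varepsilon .$$
Thus $r_n$ converges in norm, and its limit is
$$u=\lim 2^{-n}a_n=\lim2^{-n}b_n\in A\cap I .$$
As before, $\|1-2u\|\le1$, and (6) gives $\|b-ub\|\le2\varepsilon$ for $b\in F$.

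Put $q=1-p$, so that $qu=0$. The inequality $\|1-2u\|\le1$ says that $2u^*u\le u+u^*$. Hence $2qu^*uq\le q(u+u^*)q=0$. So $uq=0$ and $u=pup$.

Index these elements by $t=(F,\varepsilon)$. The first two assertions are proved. Any weak\* cluster point $w$ of the bounded net $(u_t)$ satisfies $wp=w$, and $wb=b$ for all $b\in I$. Since $p$ is in the weak\* closure of $I$, we get $wp=p$. So $w=p$, and $u_t\to p$ weak\*. ∎

## 4. Peak projections and one-sided ideals

We recall the terminology of [BR]. Put $\mathfrak F_A=\{x\in A:\|1-x\|\le1\}$. An *r-ideal* of $A$ is a closed right ideal with a left cai. A *hereditary subalgebra* (HSA) is a closed subalgebra $D$ with a cai such that $DAD\subset D$.

Suppose that $1\in A$. A closed projection $q\in B^{**}$ is a *peak projection* for $A$ if there is a contraction $z\in A$ such that $zq=q$ and $\|zf\|<1$ for every closed projection $f\le1-q$. A *$p$-projection* is an infimum of peak projections.

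**Theorem 3** ([BR, Theorems 1.2 and 2.15]).

(a) *If $1\in A$, then every closed projection $q\in A^{**}$ is a $p$-projection. Indeed it is the strong limit of a decreasing net of peak projections for $A$.*

(b) *In any operator algebra $A$, the r-ideals (resp. HSAs) are exactly the closures of unions of increasing nets of spaces $\overline{xA}$ (resp. $\overline{xAx}$) with $x\in\mathfrak F_A$.*

For unital $A$, the spaces $\overline{xA}$ in (b) are the spaces $\overline{(1-z)A}$ with $z\in A$ and $\|z\|\le1$. The deduction below follows the outline of [BR, §2], with resolvents in place of roots.

*Proof.* Let $B$ act on $H$ in its universal representation. Then $B^{**}$ is a von Neumann algebra on $H$, and every state of $B$ is a vector state.

For $x\in\mathfrak F_A$, let $q_x\in B^{**}$ be the projection onto $\ker x$. Both $x^*x$ and $xx^*$ are dominated by $x+x^*$. Hence $x+x^*\ge0$ and
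$$\ker x=\ker(x+x^*)=\ker x^* .$$
The kernel of a sum of positive operators is the intersection of their kernels. So for $x,y$ in the convex set $\mathfrak F_A$,
$$q_xx=xq_x=0,\qquad q_{(x+y)/2}=q_x\wedge q_y . \tag{8}$$

(a) The set $K=\{u\in A:\|1-2u\|\le1,\ uq=0\}$ is a convex subset of $\mathfrak F_A$. By (8), the projections $q_u$ with $u\in K$ form a downward directed family. So they converge strongly to their infimum $q'$, and $q'\ge q$. Theorem 2 gives a net in $K$ with $u_t\to1-q$ weak\*. Since $u_tq'=0$, we get $(1-q)q'=0$. Thus $q'=q$.

It remains to check that $q_u$ is a peak projection for $u\in K$. It is closed, because $(u^*u)^{1/m}$ increases to $1-q_u$. Put $z=1-u$. Then $zq_u=q_u$, and the inequality $2u^*u\le u+u^*$ gives
$$z^*z\le1-u^*u .$$
Let $f\le1-q_u$ be a nonzero closed projection. The function $\varphi\mapsto\varphi(f)$ is an infimum of continuous functions on the state space of $B$. So the set $S$ of states with $\varphi(f)=1$ is weak\* compact. Each $\varphi\in S$ is given by a unit vector in $fH\subset(\ker u)^\perp$, so $\varphi(u^*u)>0$. By compactness, $\varphi(u^*u)\ge\delta$ on $S$ for some $\delta>0$. Hence $\|zf\|^2\le1-\delta$.

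(b) Let $x\in\mathfrak F_A$ and $m\in\mathbb N$. By the Neumann series, $1+mx=(m+1)-m(1-x)$ is invertible in $A+\mathbb C1$. Put
$$w_m=1-(1+mx)^{-1}=mx(1+mx)^{-1}\in A .$$
By (3) with $s=mx$, we have $\|1-2w_m\|\le1$, so $\|w_m\|\le1$. Consequently
$$x-w_mx=x-xw_m=w_m/m\to0 .$$
Thus $w_m$ tends strongly to the identity on $\overline{xH}=(\ker x)^\perp$. It vanishes on $\ker x$, so $w_m\to1-q_x$ strongly, and hence weak\*.

If $a\in A$ and $q_xa=0$, then the elements $w_ma\in xA$ converge weakly to $a$, so $a\in\overline{xA}$. Together with (8) and the symmetric argument, this proves
$$\overline{xA}=\{a\in A:q_xa=0\},\qquad \overline{Ax}=\{a\in A:aq_x=0\}. \tag{9}$$
Both spaces contain the sequence $(w_m)$, which is a left cai for the first and a right cai for the second. If $a$ lies in both, then the elements $w_maw_m\in xAx$ converge to $a$ in norm. Therefore
$$\overline{xAx}=\{a\in A:q_xa=aq_x=0\}. \tag{10}$$
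So $\overline{xA}$ is an r-ideal and $\overline{xAx}$ is an HSA. The closure of an increasing union of r-ideals (resp. HSAs) is again one, because any finite subset of it can be approximated from a single member of the union.

Conversely, let $J$ be an r-ideal (resp. an HSA). The spaces $\overline{xA}$ (resp. $\overline{xAx}$) with $x\in J\cap\mathfrak F_A$ lie in $J$. They form an upward directed family by (8)–(10). By Theorem 1, $J$ has a left cai (resp. a cai) $(u_t)$ in $J\cap\mathfrak F_A$. Each $b\in J$ is the limit of $u_tb$ (resp. $u_tbu_t$), so the union of the family is dense in $J$. ∎
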